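\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title{Curves of arbitrary genus on del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Gromov--Witten count of curves through points on a Fano threefold of even index, in every genus, in terms of a hyperplane section. This extends the genus zero formulas of Coray, Brugall\'e--Georgieva and Zahariuc. It is a case of an ascending Lefschetz theorem for threefolds containing a surface with a vanishing class. In degree at least three, we solve the counting problem in all genera at once, using vertex operators attached to the lines and conics on the surface.
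\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}
A del Pezzo threefold is a smooth complex projective threefold $X$ with $-K_X=2H$ for an ample divisor $H$. Its degree $d=H^3$ lies between $1$ and $8$; cubic threefolds have $d=3$ and $\PP^3$ has $d=8$. A smooth member $i:S\to X$ of $|H|$ is a del Pezzo surface of degree $d$. Its normal bundle is $L=-K$, where $K=K_S$. Curves of class $\beta$ and degree $e=H\cdot\beta$ on $X$ have virtual dimension $2e$ whatever their genus, so there is a Gromov--Witten invariant $\langle \pt^e\rangle_{g,\beta}$ for every $g$.

For $g=0$, this number is a weighted sum of counts of rational curves on $S$. The formula for $\PP^3$ was proposed by Coray \cite{Co83} and proved by Brugall\'e and Georgieva \cite{BG16}, building on work of Koll\'ar \cite{Ko15}. The cases $2\le d\le5$ are due to Zahariuc \cite{Za18}, and $d=6,7$ were studied by Nguyen \cite{Ng23}. The proofs place the points on the base curve of a pencil in $|H|$, which is elliptic and so cannot be covered by a rational curve. Zahariuc raised the problem of positive genus, where this argument fails, and remarked that he had no counterpart of the method for other values of the index. We give a formula in every genus, by a different method which is not tied to the index.

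The kernel $V$ of $i_*:\HH_2(S,\QQ)\to\HH_2(X,\QQ)$ is nonzero, since $b_2(S)=10-d>b_2(X)$ by the classification of del Pezzo threefolds. It lies in $K^\perp$, so it is negative definite. Write $\gamma_V$ for the orthogonal projection of $\gamma$ to $V$ and put
\[
\langle\gamma,\gamma'\rangle=-\frac{\gamma_V\cdot\gamma'_V}{\dim V}.
\]
Sums over $\gamma$ will run over the nonzero effective classes on $S$, and we write $k=-K\cdot\gamma$. If $\ba=(a_1,\dots,a_n)$ are integers with sum $L\cdot\gamma$, the double ramification cycle $\DR_{g,\gamma}(\ba)$ on $\Mb_{g,n}(S,\gamma)$ is the virtual locus where $f^*L\cong\mathscr O(\sum a_jx_j)$. It has dimension $k-1+n$ and is given by an explicit tautological formula \cite{JPPZ}. We need two kinds of invariants of $S$, indexed by an integer $m\ge0$.

$\bullet$ The curve class
\[
\rho_{g,m}(\gamma)=\ev_{1*}\Big(\DR_{g,\gamma}\big(1^{k+m},(-1)^m\big)\cap\prod_{j=2}^{k+m}\ev_j^*\pt\Big)\in\HH_2(S,\QQ).
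\]

$\bullet$ The relative invariant $\sigma_{g,m}(\gamma)$ of the projective completion $W$ of $L$. It counts connected genus $g$ curves over $\gamma$ which pass through $k+m$ points and meet the section at infinity transversally at $m$ ordered, unconstrained points. It is itself a polynomial in double ramification integrals, by \eqref{eq:sigma}.

We collect these in two differential operators in a variable $t$:
\begin{align*}
\mathfrak L&=\sum_\gamma\sum_{g\ge m\ge0}Q^{i_*\gamma}u^{2g-2+2m}\,\big\langle\gamma,\rho_{g,m}(\gamma)\big\rangle\,\frac{t^{k+m-1}}{(k+m-1)!}\frac{\partial_t^m}{m!},\\
\mathfrak M&=\sum_\gamma\sum_{g>m\ge0}Q^{i_*\gamma}u^{2g-2+2m}\,\sigma_{g,m}(\gamma)\,\frac{t^{k+m}}{(k+m)!}\frac{\partial_t^m}{m!}.
\end{align*}

\begin{thm}\label{thm:dP}
Let $X$ be any del Pezzo threefold, and let $Y(t)$ be the unique power series with $Y(0)=1$ and $\partial_tY=\mathfrak LY$. Then
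\begin{equation}\label{eq:main}
\exp\Big(\sum_{\beta\ne0}\sum_{g\ge0}\langle\pt^e\rangle_{g,\beta}\,u^{2g-2}Q^\beta\frac{t^e}{e!}\Big)=\no{\exp\mathfrak M}\,Y,
\end{equation}
where the colons mean that all derivatives are written on the right.
\end{thm}

In low genus the double ramification cycles can be eliminated. Let $N_g(\gamma)$ be the genus $g$ invariant of $S$ with $k+g-1$ point insertions. Put
\[
n_{0,\beta}=\langle\pt^e\rangle_{0,\beta},\qquad n_{1,\beta}=\langle\pt^e\rangle_{1,\beta}+\frac{e-1}{12}\langle\pt^e\rangle_{0,\beta}.
\]
The last term removes the contribution of rational curves \cite{Ge97,Pa99}. For $\PP^3$, the number $n_{1,\beta}$ counts the elliptic curves through $e$ general points.

\begin{cor}\label{cor:low}
We have $n_{0,\beta}=\sum_{i_*\gamma=\beta}\langle\gamma,\gamma\rangle N_0(\gamma)$ and
\begin{equation}\label{eq:elliptic}
\begin{aligned}
n_{1,\beta}={}&\sum_{i_*\gamma=\beta}\Big[\Big(1-\frac d2\langle\gamma,\gamma\rangle\Big)N_1(\gamma)+\frac{(e-2)\,p_a(\gamma)}{24}\langle\gamma,\gamma\rangle N_0(\gamma)\Big]\\
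&+\sum_{i_*(\gamma_0+\gamma_1)=\beta}\binom{e-1}{k_1}\,\theta(\gamma_0,\gamma_1)\,N_0(\gamma_0)N_1(\gamma_1).
\end{aligned}
\end{equation}
Here $k_j=-K\cdot\gamma_j$ and, with $\gamma=\gamma_0+\gamma_1$,
\[
\theta(\gamma_0,\gamma_1)=\langle\gamma_0,\gamma_0\rangle\langle\gamma_1,\gamma_1\rangle+(\gamma_0\cdot\gamma_1)\Big(\frac{k_0}2\langle\gamma,\gamma\rangle-\langle\gamma,\gamma_1\rangle\Big).
\]
\end{cor}

If $X$ has Picard rank one, then $V=K^\perp$ and
\[
\langle\gamma,\gamma\rangle=\frac{(K\cdot\gamma)^2-K^2\gamma^2}{d(9-d)},
\]
so the first assertion is the formula of \cite{Za18}. The constant $d(9-d)$ was obtained there case by case, and an explanation was asked for. Here $9-d$ is the dimension of $V$, and $d$ comes from projecting to $K^\perp$. For space curves of degrees $4,5,6,7$, formula \eqref{eq:elliptic} returns Getzler's numbers $1$, $42$, $2860$, $225734$; see Remark \ref{rmk:check}.

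Theorem \ref{thm:dP} comes from a statement about arbitrary threefolds.

\begin{thm}\label{thm:general}
Let $X$ be a smooth projective threefold and $i:S\to X$ a smooth connected divisor with $\HH^1(S,\QQ)=0$. Assume that some $\alpha\in\HH_2(S,\QQ)$ satisfies $i_*\alpha=0$ and $\alpha^2\ne0$. Consider the invariants of $X$ relative to $S$ without interior markings, in all genera and with all contact conditions.

\emph{(1)} If $(K_X+S)\cdot\beta<0$, then those of class $\beta$ are given by formula \eqref{eq:recursion} in terms of double ramification integrals on $S$ and those of the smaller classes $\beta-i_*\gamma$.

\emph{(2)} If $-(K_X+S)$ is ample, then all of them, and all descendant invariants of $X$ with insertions in $i_*\HH^*(S,\QQ)$, are effectively determined by the Gromov--Witten theory of $S$, the normal bundle of $S$, and the map $i_*$ on $\HH_2$.

\emph{(3)} If $X$ is Fano, its invariants with point insertions are given by \eqref{eq:absolute}.
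\end{thm}

Quantum Lefschetz theorems usually pass from a variety down to a divisor; see \cite{FL19} for higher genus. Theorem \ref{thm:general} goes upward. Besides the del Pezzo threefolds, part (2) applies for instance to a cubic surface in $\PP^3$, to a quartic del Pezzo surface in the quadric threefold, and to a member of $|\mathscr O(1,0)|$ on a divisor of bidegree $(1,2)$ in $\PP^2\times\PP^2$, which has index one. It gives nothing for Fano threefolds of Picard rank one and index one, where $K_X+S$ is always nef.

Our last result evaluates the surface integrals.

\begin{thm}\label{thm:lines}
Let $X$ be a del Pezzo threefold with $3\le d\le7$. The double ramification integrals in \eqref{eq:recursion} and \eqref{eq:absolute} are given, in all genera, by the vertex operators \eqref{eq:vertex} of the lines and conics on $S$ and by the recursions \eqref{eq:RB}. These formulas compute every $\langle\pt^e\rangle_{g,\beta}$ with no further geometric input.
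\end{thm}

This also covers $\PP^3$, whose invariants are among those of its blowup at a point \cite{Hu00}, the case $d=7$. Localization, degeneration \cite{MP06} and tropical geometry \cite{Pr17} already provide algorithms for the invariants of many of these threefolds. What we add is the hyperplane section formula and its algebraic solution.

\subsection{The approach by degeneration}
Take a cubic threefold $X$ and two skew lines $\ell_1,\ell_2$ on a cubic surface $S\subset X$. They are homologous in $X$, so as many curves meet $\ell_1$ as meet $\ell_2$, whatever the other conditions. We degenerate $X$ to the normal cone of $S$, letting the lines move into the new component $W$. The resulting relation has two kinds of terms.

(1) The component of the curve which meets a line is a fiber of $W\to S$. These terms multiply the cycle swept out by the contact points with $S$ by the class $\alpha=\ell_1-\ell_2$.

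(2) That component projects to a curve in $S$. These terms are products of a double ramification integral and an invariant of smaller degree.

If $(K_X+S)\cdot\beta<0$, the cycle in (1) has more than half the dimension of the power of $S$ containing it. Since $\alpha^2\ne0$, multiplication by $\alpha$ satisfies the hard Lefschetz theorem, although $\alpha$ is not ample. Hence the relation can be solved for the cycle. No pencil is used, and no curve falls into an elliptic base curve.

The degeneration and rigidification techniques are those of Maulik and Pandharipande \cite{MP06}. Relations from homologically trivial insertions were used by Okounkov and Pandharipande for target curves \cite{OP06}. Commutation relations and vertex operators like those in Sections \ref{sec:vanishing} and \ref{sec:lines} appear in the work of Maulik \cite{Ma09} and Maulik--Oblomkov \cite{MO09} on $A_n$ surfaces.

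\subsection{The generating functions}
Let $(X,S)$ be as in Theorem \ref{thm:general}, with normal bundle $L$. Cohomology has rational coefficients and is identified with homology; degrees and dimensions are complex.

Let $\FF$ be the polynomial algebra over $\QQ((u))$ on symbols $p_a(\phi)$, where $a\ge1$, which are linear in $\phi\in\HH^*(S)$. Define derivations $p_{-a}(\phi)$ and $\se_\phi$ of $\FF$ by
\[
p_{-a}(\phi)\,p_b(\phi')=\delta_{ab}\,au^2\int_S\phi\phi',\qquad \se_\phi\,p_a(\phi')=a\,p_a(\phi\phi').
\]
For a tuple $\ba$ of $n$ nonzero integers and $\xi=\sum\phi_1\otimes\dots\otimes\phi_n\in\HH^*(S^n)$, put
\[
p_\ba(\xi)=\frac1{n!}\sum\no{p_{a_1}(\phi_1)\cdots p_{a_n}(\phi_n)}.
\]
For either sign of $a$, the operator $p_a(\phi)$ has \emph{energy} $a$ and \emph{weight} $\deg\phi-1$. Thus $p_\ba(\xi)$ has weight $n-\dim\xi$. The part of $\FF$ of a given energy is finite-dimensional.

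The relative partition function is
\[
Z=\sum_\beta Z_\beta Q^\beta=\exp\Big(\sum_{\beta\ne0}\sum_{g,\ba}u^{2g-2}Q^\beta\,p_\ba\big(\ev_*[\Mb_g(X/S,\beta,\ba)]^\vir\big)\Big),
\]
where $\ba$ runs over the tuples of contact orders. The virtual dimension is $c+n$, with $c=-(K_X+S)\cdot\beta$. So $Z_\beta$ has energy $S\cdot\beta$ and weight $-c$.

The surface contributes the operators
\begin{align*}
R_\gamma&=\sum_{g,\ba}u^{2g-2}\,p_\ba\big(\ev_*\DR_{g,\gamma}(\ba)\big),\\
B_\gamma&=\sum_{g,\ba}u^{2g-2}\,p_\ba\big(\ev_*(\ev_0^*\pt\cap\DR_{g,\gamma}(0,\ba))\big),
\end{align*}
of energy $L\cdot\gamma$ and of weights $1-k$ and $2-k$. For $D\in\HH^2(S)$ put
\[
A_D=\se_D+\sum_\gamma(D\cdot\gamma)Q^\gamma R_\gamma,\qquad B=\se_\pt+\sum_\gamma Q^\gamma B_\gamma.
\]
When these act on $Z$, we replace $Q^\gamma$ by $Q^{i_*\gamma}$.

If $D^2\ne0$, let $\sff_D$ be the derivation given, for $D'\in\HH^2(S)$, by
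\[
p_a(1)\mapsto0,\qquad p_a(D')\mapsto\frac{2(D\cdot D')}{aD^2}\,p_a(1),\qquad p_a(\pt)\mapsto\frac2{aD^2}\,p_a(D).
\]
For an integer $c>0$ set
\[
G^D_c=\sum_{j\ge1}\frac{(-1)^{j-1}(2c-1)!}{j!\,(2c+j-1)!}\,\se_D^{\,j-1}\sff_D^{\,j}.
\]
The formulas of Theorem \ref{thm:general} are
\begin{equation}\label{eq:recursion}
Z_\beta=-G^\alpha_c\Big(\sum_\gamma(\alpha\cdot\gamma)\,R_\gamma Z_{\beta-i_*\gamma}\Big),\qquad c=-(K_X+S)\cdot\beta,
\end{equation}
\begin{equation}\label{eq:absolute}
\exp\Big(\sum_{\beta\ne0}\sum_{g,e}\langle\pt^e\rangle_{g,\beta}\,u^{2g-2}Q^\beta\frac{t^e}{e!}\Big)=\varepsilon\big(\exp(tB)\,Z\big).
\end{equation}
Here $\varepsilon$ is the algebra homomorphism with $p_1(\phi)\mapsto\int_S\phi$ and $p_a(\phi)\mapsto0$ for $a\ge2$.

Finally, assume that we are in the situation of Theorem \ref{thm:lines}. Put
\[
s(x)=\frac{\sin(x/2)}{x/2},\qquad\Gamma_\gamma(z)=\no{\exp\Big(\sum_{a\ne0}s(au)\,p_a(\gamma)z^a\Big)}.
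\]
We will show that for a line $\ell$ and a conic class $C$,
\begin{equation}\label{eq:vertex}
R_\ell=\frac1{u^2s(u)}\,[z^1]\,\Gamma_\ell(z),\qquad B_C=\frac1{u^2}\,[z^2]\,\Gamma_C(z),
\end{equation}
and that $B_\gamma=0$ for all classes with $k\le2$ other than conic classes. For any $\gamma$, choose $D\ne0$ orthogonal to $K$ and $\gamma$, and let $\se_D$ and $\sff_D$ act on operators by commutators. Then
\begin{equation}\label{eq:RB}
\begin{aligned}
R_\gamma&=-G^D_{k-1}\Big(\sum_{\gamma_1+\gamma_2=\gamma}(D\cdot\gamma_1)\,R_{\gamma_1}R_{\gamma_2}\Big)&&\text{if }k\ge2,\\
B_\gamma&=-G^D_{k-2}\Big(\sum_{\gamma_1+\gamma_2=\gamma}(D\cdot\gamma_1)\,[R_{\gamma_1},B_{\gamma_2}]\Big)&&\text{if }k\ge3.
\end{aligned}
\end{equation}

\section{Preliminaries}

\subsection{Maps to the completed normal bundle}
Let $\pi:W\to S$ be the projective completion of $L$. Let $S_+$ be its zero section and $S_-$ its section at infinity, so that $[S_+]-[S_-]=\pi^*L$. Contact orders along $S_+$ are recorded as positive integers and those along $S_-$ as negative integers. If a curve projects to the class $\gamma$, they add up to $L\cdot\gamma$. Connected maps with $n$ contact points and no other marking have virtual dimension $k+n$.

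The cycle $\DR_{g,\gamma}(\ba)$ is the pushforward of the virtual class of such maps modulo the action of $\mathbf C^*$ on the fibers. We use three facts from \cite[\S1]{MP06}.

$\bullet$ \emph{Rigidification.} If the virtual class of maps to $W$ is cut by $[S_+]$, or by $[S_-]$, at an interior marking, its pushforward is the double ramification cycle. The interior markings have $a_j=0$.

$\bullet$ \emph{Divisor equation.} For $\gamma\ne0$, inserting $D\in\HH^2(S)$ at a marking with $a_j=0$ multiplies a primary double ramification integral by $D\cdot\gamma$.

$\bullet$ \emph{Fiber classes.} For curves contracted by $\pi$, the moduli space is a bundle over $S$. Its virtual class is the fiberwise one times the Euler class of $\mathbb E^\vee\otimes T_S$, where $\mathbb E$ is the Hodge bundle. Over a point of $S$ this Euler class is $\lambda_g^2$, which vanishes for $g>0$.

From the formula of \cite{JPPZ} we need only the first two cases. In genus zero, $\DR_{0,\gamma}(\ba)$ is the virtual class. In genus one, it is the virtual class capped with
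\begin{equation}\label{eq:DR1}
\frac12\sum_ja_j^2\psi_j+\sum_ja_j\ev_j^*L-\frac\eta2-\lambda_1-\frac12\sum_\Delta w(\Delta)^2\Delta.
\end{equation}
Here $\eta$ is the pushforward of $f^*(L^2)$ from the universal curve. The last sum runs over the boundary divisors on which the curve has a genus zero part, of class $\gamma_0$, and a genus one part, of class $\gamma_1$ and with set of markings $J$. Either class may be zero, and $w(\Delta)=L\cdot\gamma_1-\sum_{j\in J}a_j$.

For $\theta_1,\dots,\theta_r\in\HH^*(W)$, define
\[
T^\circ(\theta_1,\dots,\theta_r)=\sum u^{2g-2}Q^\gamma\,p_\ba\Big(\ev_*\big(\textstyle\prod_j\ev_j^*\theta_j\cap[\Mb]^\vir\big)\Big).
\]
The sum is over all spaces $\Mb$ of connected nonconstant maps to $W$ relative to $S_+\cup S_-$ with $r$ interior markings, including those with $\gamma=0$. The disconnected series is
\[
\exp\big(T^\circ(\,)\big)\sum_{\text{partitions of }\{1,\dots,r\}}\ \prod_{\text{parts }I}T^\circ(\theta_I),
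\]
in which all the symbols $p$ are treated as commuting. It defines an operator $T(\theta_1,\dots,\theta_r)$: apply the $p_a$ with $a<0$ to an element of $\FF$, take the constant term, and multiply by the $p_a$ with $a>0$.

In this notation, the degeneration formula \cite{Li02,AF16} says that attaching a copy of $W$ along $S_-$ amounts to applying $T$. The factor $au^2$ in $p_{-a}$ accounts for the multiplicity of a node and its effect on the genus. For example, degenerating $W$ to two copies of itself, one containing $S_-$ and the other $S_+$, gives
\begin{equation}\label{eq:glue}
T(\,)=T(\,)^2,\qquad T\big(\phi[S_-],\phi'[S_+]\big)=T\big(\phi'[S_+]\big)\,T\big(\phi[S_-]\big).
\end{equation}

\begin{lem}\label{lem:tube}
\emph{(1)} $T(\,)$ is the identity. Regarding the $T^\circ$ as differential operators on $\FF$, we have $T(\theta)=T^\circ(\theta)$ and $T(\theta,\theta')=T^\circ(\theta,\theta')+\no{T^\circ(\theta)T^\circ(\theta')}$.

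\emph{(2)} $T(D[S_\pm])=A_D$ for $D\in\HH^2(S)$, and $T(\pt[S_\pm])=B$.

\emph{(3)} If $X$ is Fano, the functional on $\FF$ defined by maps to $W$ relative to $S_-$ alone, without interior markings, is $\varepsilon$.
\end{lem}

\begin{proof}
(1) A connected curve with $\gamma=0$ has $n\ge2$ contact points. Its evaluation cycle has dimension $n$ and lies on the small diagonal of $S^n$. So it vanishes unless $\ba=(a,-a)$, and then it is a multiple of the diagonal. The multiple can be read off over one point of $S$, and equals $1/|a|$ for $g=0$ and $0$ for $g>0$. Hence the constant term of $T(\,)$ in $Q$ is the identity. An invertible idempotent is the identity, so $T(\,)=\mathrm{id}$ by \eqref{eq:glue}; this is the argument of \cite{BP08}. It follows that $T^\circ(\,)$ consists of the terms just found, which gives the other assertions.

(2) The terms with $\gamma\ne0$ are given by rigidification and the divisor equation. For $\gamma=0$, the argument in (1) leaves only the genus zero $a$-fold cover of a fiber. It meets $S_\pm$ with degree $a$, so these terms add up to $\se_D$, respectively $\se_\pt$.

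(3) Consider connected maps over $\gamma$ with $n$ contact points of total order $m\ge n$. They have degree $m+L\cdot\gamma$ on $S_+$, so their virtual dimension is
\[
k+L\cdot\gamma+m+n=-K_X\cdot i_*\gamma+m+n.
\]
If $\gamma\ne0$, this exceeds $\dim S^n$. If $\gamma=0$, the cycle lies on the small diagonal, so $m=n=1$, and only $g=0$ contributes. The connected series is therefore $u^{-2}p_{-1}(1)$. Its exponential, followed by taking the constant term, is $\varepsilon$.
\end{proof}

\subsection{Curves through general points of a del Pezzo surface}
The next standard fact is responsible for the ranges of $m$ in $\mathfrak L$ and $\mathfrak M$.

\begin{lem}\label{lem:points}
Let $S$ be a del Pezzo surface. A stable map of genus $g$ and class $\gamma\ne0$ passes through at most $k+g-1$ general points. There are finitely many $k$-pointed stable maps of genus one through $k$ general points. Their sources are smooth, and the markings are general points of the source.
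\end{lem}

\begin{proof}
Consider a family of integral curves of geometric genus $g'$ and degree $k'\ge1$. At a general member, its tangent space injects into the sections of the torsion-free quotient of the normal sheaf of the normalization; see \cite[\S3]{Va00}. This is a line bundle of degree at most $2g'-2+k'$, so the family has dimension at most $k'+g'-1$.

Adding these bounds over the components of the image proves the first claim. Equality forces the image to be integral, of degree $k$ and geometric genus $g$, and leaves finitely many choices for it. Any other component of the source would lie in a contracted rational tree. Such a tree carries two markings with the same image, which is impossible. Finally, a pointed map through general points is a general member of a component of the space of pointed maps.
\end{proof}

\subsection{Linear algebra preliminaries}
The following is an explicit form of the hard Lefschetz theorem.

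\begin{lem}\label{lem:sl2}
Let $D^2\ne0$ and $c>0$. If $v\in\FF$ has weight $-c$, then $v=G^D_c(\se_Dv)$. The same holds if $v$ is an operator of weight $-c$ and fixed energy, with $\se_D$ and $\sff_D$ acting by commutators.
\end{lem}

\begin{proof}
Drop the subscript $D$. Checking on the generators $p_a(\phi)$ shows that the derivation $\mathsf h=[\se,\sff]$ is twice the weight. So $\se,\sff,\mathsf h$ give an action of $\mathfrak{sl}_2$ on each part of $\FF$ of fixed energy, and on the linear maps between two such parts. These spaces are finite-dimensional. If $\mathsf hv=-2cv$, then
\[
\sff^j\se\,v=\se\,\sff^jv+j(2c+j-1)\,\sff^{j-1}v.
\]
Let $x_j$ be the coefficient of $\se^{j-1}\sff^j$ in $G_c$. Then
\[
G_c(\se v)=2c\,x_1v+\sum_{j\ge1}\big(x_j+(j+1)(2c+j)\,x_{j+1}\big)\,\se^j\sff^jv=v.\qedhere
\]
\end{proof}

\section{Homology classes which vanish in the threefold}\label{sec:vanishing}

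\subsection{The relation on the threefold}
We keep the assumptions of Theorem \ref{thm:general}.

\begin{prop}\label{prop:ward}
If $\alpha\in\HH^2(S)$ and $i_*\alpha=0$, then $A_\alpha Z=0$.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the blowup of $X\times\mathbb A^1$ along $S\times\{0\}$. Its central fiber is $X\cup W$, with $S$ glued to $S_-$. The proper transform $\mathcal S\cong S\times\mathbb A^1$ misses the component $X$ and meets $W$ in $S_+$. Thus $(\mathcal X,\mathcal S)$ is a degeneration of the pair $(X,S)$.

Push $\alpha$ forward from $\mathcal S$ to $\mathcal X$. The resulting class restricts to $i_*\alpha$ on a general fiber, to $0$ on the component $X$, and to $\alpha[S_+]$ on $W$. By the degeneration formula, the disconnected series of $(X,S)$ with one interior insertion $i_*\alpha$ equals $T(\alpha[S_+])Z$. This series is zero, and $T(\alpha[S_+])=A_\alpha$ by Lemma \ref{lem:tube}.
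\end{proof}

\subsection{The relations on the surface}
A class orthogonal to $L$ can be moved from one section of $W$ to the other. This gives relations among the surface operators.

\begin{prop}\label{prop:commute}
If $D\in\HH^2(S)$ and $D\cdot L=0$, then
\[
[A_D,B]=0,\qquad[A_L,A_D]=(L^2)\sum_\gamma(D\cdot\gamma)Q^\gamma B_\gamma.
\]
\end{prop}

\begin{proof}
In $\HH^*(W)$ we have $D[S_+]=D[S_-]$ and $\pt[S_+]=\pt[S_-]$. By \eqref{eq:glue}, both $A_DB$ and $BA_D$ equal $T(D[S_+],\pt[S_+])$. Similarly,
\[
A_LA_D-A_DA_L=T\big(D[S_+],\,L[S_+]-L[S_-]\big).
\]
By Lemma \ref{lem:tube}(2), $T^\circ(L[S_+]-L[S_-])=0$. So by Lemma \ref{lem:tube}(1), the right side equals $(L^2)\,T^\circ(D[S_+],\pi^*\pt)$. Its terms with $\gamma=0$ vanish, because both insertions are then evaluated at the same point of $S$ and $D\cup\pt=0$. For $\gamma\ne0$, rigidify at the first marking and apply the divisor equation.
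\end{proof}

\begin{cor}\label{cor:commute}
Let $S$ be a del Pezzo surface, $L=-K$, and let $D$ be orthogonal to $K$ and $\gamma$. Then
\begin{align}
[\se_D,R_\gamma]&=-\sum_{\gamma_1+\gamma_2=\gamma}(D\cdot\gamma_1)\,R_{\gamma_1}R_{\gamma_2},\label{eq:eR}\\
[\se_D,B_\gamma]&=-\sum_{\gamma_1+\gamma_2=\gamma}(D\cdot\gamma_1)\,[R_{\gamma_1},B_{\gamma_2}].\notag
\end{align}
\end{cor}

\begin{proof}
Take the coefficient of $Q^\gamma$ in Proposition \ref{prop:commute}. The identity for $B_\gamma$ is immediate. For $R_\gamma$ we get
\[
k[\se_D,R_\gamma]+\sum\big((D\cdot\gamma_1)k_2-(D\cdot\gamma_2)k_1\big)R_{\gamma_1}R_{\gamma_2}=0.
\]
Now use $D\cdot\gamma_2=-D\cdot\gamma_1$ and $k_1+k_2=k$.
\end{proof}

\section{Lines and conics on the hyperplane section}\label{sec:lines}

In this section, $S$ is a del Pezzo surface of degree $3\le d\le7$ and $L=-K$. We use one evaluation of Hodge integrals, due to Bousseau \cite[\S4]{Bo21}. Consider maps to a Hirzebruch surface, of degree one over the base, relative to two disjoint sections and with ordered contact orders $\ba$. Fix the positions of all the contact points and impose one interior point. If $b_g(\ba)$ is the integral of $(-1)^g\lambda_g$ subject to these conditions, then
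\begin{equation}\label{eq:bousseau}
b(\ba):=\sum_{g\ge0}b_g(\ba)u^{2g}=\prod_js(a_ju).
\end{equation}

\begin{lem}\label{lem:conic}
Let $C$ be a conic class, and let $S^n_C\subset S^n$ be the $n$-fold fiber product of the conic bundle $S\to\PP^1$ defined by $C$. Then
\[
R_C=u^{-2}\sum_\ba b(\ba)\,p_\ba([S^n_C]),\qquad B_C=u^{-2}[z^2]\,\Gamma_C(z).
\]
For all other classes with $k\le2$, we have $B_\gamma=0$.
\end{lem}

\begin{proof}
The cycle $\ev_*\DR_{g,C}(\ba)$ has dimension $n+1$ and is supported on $S^n_C$. This variety is flat over $\PP^1$ with irreducible general fiber, so it is irreducible of dimension $n+1$. Hence the cycle is $x[S^n_C]$ for some $x\in\QQ$. Likewise $\ev_*\DR_{g,C}(0,\ba)=x[S^{n+1}_C]$, with the same $x$ by the divisor equation. Cutting with a general point at the extra marking gives $x\,C^{\otimes n}$.

By Lemma \ref{lem:tube}(2), this last cycle counts maps to $W$ through a point. They all lie in the Hirzebruch surface over one smooth conic. That surface has trivial normal bundle in $W$, which contributes the obstruction class $(-1)^g\lambda_g$. So $x=b_g(\ba)$, and both formulas follow from \eqref{eq:bousseau}.

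Finally, the only curves of degree at most two through a general point of the anticanonically embedded surface $S$ are smooth conics.
\end{proof}

The operator of a line can now be extracted from the reducible conics.

\begin{prop}\label{prop:line}
For every line $\ell\subset S$, we have $R_\ell=u^{-2}s(u)^{-1}[z^1]\,\Gamma_\ell(z)$.
\end{prop}

\begin{proof}
The cycle $\ev_*\DR_{g,\ell}(\ba)$ has dimension $n$ and is supported on $\ell^n$. Therefore
\[
R_\ell=u^{-2}\sum_\ba r(\ba)\,p_\ba(\ell^{\otimes n}),
\]
where $\ba$ has sum $1$ and $r(\ba)\in1+u^2\QQ[[u^2]]$ is symmetric in the entries of $\ba$. The series $r(\ba)$ depends only on the normal bundle $\mathscr O(-1)$ of $\ell$ and on $L|_\ell=\mathscr O(1)$, so it is the same for all lines. We must show that it equals
\[
r_0(\ba)=s(u)^{-1}\prod_js(a_ju).
\]

Choose lines $\ell,\ell'$ with $\ell\cdot\ell'=1$. Put $C=\ell+\ell'$ and $D=\ell-\ell'$. The class $D$ is orthogonal to $K$, to $C$, and to the components of the other reducible members of $|C|$. Also $D\cdot\ell=-2$ and $D\cdot\ell'=2$. So \eqref{eq:eR} reads
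\begin{equation}\label{eq:conic}
[\se_D,R_C]=2\,[R_\ell,R_{\ell'}].
\end{equation}
We have $[\se_D,p_a(\phi)]=a\,p_a(D\phi)$ for either sign of $a$. Multiplying $[S^n_C]$ by $D$ in the $j$-th factor gives $C\otimes\dots\otimes D\otimes\dots\otimes C$. Hence both sides of \eqref{eq:conic} are normally ordered series in the independent symbols $p_a(\ell)$ and $p_a(\ell')$.

Fix $w\ge1$ and tuples $\ba,\ba'$ with sums $1+w$ and $1-w$. We compare the terms $\no{p_\ba(\ell^{\otimes n})\,p_{\ba'}(\ell'^{\otimes n'})}$. On the left, Lemma \ref{lem:conic} gives the coefficient $2w\,u^{-2}b(\ba,\ba')$. On the right, such a term comes only from $R_\ell R_{\ell'}$, by contracting derivations in $R_\ell$ with variables in $R_{\ell'}$ of total energy $w$. Thus
\begin{equation}\label{eq:quadratic}
w\,b(\ba,\ba')=u^{-2}\sum_{\nu\vdash w}\frac{\prod_j(\nu_ju^2)}{|\mathrm{Aut}\,\nu|}\,r(\ba,-\nu)\,r(\ba',\nu).
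\end{equation}

First we check that $r_0$ solves these equations. Put $q=\exp(\sqrt{-1}\,u)$, so that $a^2u^2s(au)^2=2-q^a-q^{-a}$. Then
\[
\exp\Big(\sum_{a\ge1}au^2s(au)^2x^a\Big)=\frac{(1-qx)(1-q^{-1}x)}{(1-x)^2}=1+u^2s(u)^2\sum_{w\ge1}wx^w.
\]
In view of \eqref{eq:bousseau}, the coefficient of $x^w$ gives \eqref{eq:quadratic} for $r_0$.

Now suppose that $r\ne r_0$. Let $g\ge1$ be minimal such that the coefficient $\delta(\ba)$ of $u^{2g}$ in $r(\ba)-r_0(\ba)$ is nonzero for some $\ba$. Partitions $\nu$ with several parts carry a positive power of $u$ in \eqref{eq:quadratic}, so
\[
\delta(\ba,-w)+\delta(\ba',w)=0
\]
for all $w,\ba,\ba'$ as above. Taking $w=1$, $\ba=(1,1)$ and $\ba'=(1,-1)$ gives $\delta(1,1,-1)=0$. Keeping $w=1$ and varying one of the two tuples, we see that $\delta$ vanishes on every tuple containing $1$ or $-1$. For $w\ge2$, take $\ba'=(-1,\dots,-1)$ to get $\delta(\ba,-w)=0$. Every tuple with sum $1$ either equals $(1)$ or has a negative entry. So $\delta=0$, a contradiction.
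\end{proof}

\section{Interpolating points on the threefold}

We can now prove the results stated in the introduction, beginning with the general one.

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) The coefficient of $Q^\beta$ in Proposition \ref{prop:ward} is
\[
\se_\alpha Z_\beta=-\sum_\gamma(\alpha\cdot\gamma)\,R_\gamma Z_{\beta-i_*\gamma}.
\]
The sum is finite, since an ample class on $X$ bounds the degree of $\gamma$. As $Z_\beta$ has weight $-c<0$, Lemma \ref{lem:sl2} gives \eqref{eq:recursion}.

(2) Here $c>0$ for every nonzero effective class, so $Z$ is determined by induction from $Z_0=1$. Degenerate $X$ to $X\cup W$ as in Proposition \ref{prop:ward}, now without treating $\mathcal S$ as a relative divisor. An insertion $i_*\phi$ specializes to $\phi[S_+]$ on $W$ and to $0$ on $X$. So the absolute invariants in question are obtained by pairing $Z$ with descendant invariants of $(W,S_-)$. By \cite[Theorem 1]{MP06}, the latter are effectively determined by the Gromov--Witten theory of $S$ and $c_1(L)$.

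(3) Degenerate $X$ to the union of $X$ and a chain of $e+1$ copies of $W$. Send one point to each of the first $e$ copies. By Lemma \ref{lem:tube}, the disconnected series of $X$ with $e$ point insertions is $\varepsilon(B^eZ)$. This is \eqref{eq:absolute}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dP}]
The operator $\mathfrak L$ does not lower the degree in $t$, so the series $Y$ exists and is unique.

For a class $\beta$ of degree $e$, the polynomial $Z_\beta$ has energy $e$ and weight $-e$. The only such monomial is $y^e$, where $y=p_1(1)$. So $Z=Z(y)$ is a power series in $y$ alone. It is killed by $p_{-a}(\phi)$ for $a\ge2$, while $p_{-1}(\phi)Z=u^2(\int_S\phi)\,\partial_yZ$.

Let $\alpha\in V$. Apply $u^{-2}p_{-1}(\alpha)$ to the relation $A_\alpha Z=0$, and then set to zero all $p_a(\phi)$ with $a\ge2$ or $\deg\phi>0$. The term $\se_\alpha Z=p_1(\alpha)\partial_yZ$ becomes $\alpha^2\partial_yZ$. In $R_\gamma Z$, the surviving tuples have $m$ entries $-1$ and $k+m$ entries $1$, for some $m$. The negative markings are unconstrained. One positive marking is paired with $\alpha$ and the others with $\pt$. We obtain
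\[
-\alpha^2\,\partial_yZ=\sum_{\gamma,g,m}Q^{i_*\gamma}u^{2g-2+2m}(\alpha\cdot\gamma)\big(\alpha\cdot\rho_{g,m}(\gamma)\big)\frac{y^{k+m-1}}{(k+m-1)!}\frac{\partial_y^mZ}{m!}.
\]
By Lemma \ref{lem:points}, $\rho_{g,m}(\gamma)=0$ for $m>g$. Divide by $-\alpha^2$ and average over an orthogonal basis of $V$. The result is $\partial_yZ=\mathfrak LZ$ in the variable $y$, so $Z=Y(y)$.

Next, degenerate $X$ to $X\cup W$ and send all the points to $W$. Since $Z$ depends only on $y$, the connected curves in $W$ which contribute have transverse, unconstrained contact with $S_-$. If there are $m$ contact points, the virtual dimension is $2k+2m$, so such a curve passes through $k+m$ of the points. For $\gamma=0$ it lies in a fiber, so $m=1$, and as in Lemma \ref{lem:tube} the invariant is $1$ for $g=0$ and $0$ otherwise. For $\gamma\ne0$ the invariant is $\sigma_{g,m}(\gamma)$, which vanishes for $m\ge g$ by Lemma \ref{lem:points}.

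Write $\mathfrak M(t,\partial_y)$ for $\mathfrak M$ with $\partial_t$ replaced by $\partial_y$. The degeneration formula shows that the left side of \eqref{eq:main} equals
\[
\exp\big(t\partial_y+\mathfrak M(t,\partial_y)\big)Y(y)\Big|_{y=0}=\exp\big(\mathfrak M(t,\partial_y)\big)Y(y)\Big|_{y=t},
\]
which is the right side of \eqref{eq:main}.
\end{proof}

If we degenerate $(W,S_-)$ to a chain, as in the proof of Theorem \ref{thm:general}(3), the same computation gives
\begin{equation}\label{eq:sigma}
\no{\exp\mathfrak M}\,t^m=\varepsilon\big(\exp(tB)\,y^m\big)\qquad\text{for all }m\ge0.
\end{equation}
This holds with $Q^\gamma$ in place of $Q^{i_*\gamma}$, and expresses each $\sigma_{g,m}(\gamma)$ through double ramification integrals.

\begin{proof}[Proof of Corollary \ref{cor:low}]
Write $\log Y=u^{-2}F_0+F_1+O(u^2)$. Then $u^{2m}Y^{-1}\partial_t^mY=(F_0')^m+O(u^2)$, and the equation for $Y$ gives
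\begin{equation}\label{eq:F01}
\begin{aligned}
F_0'&=\sum_\gamma Q^{i_*\gamma}\langle\gamma,\rho_{0,0}(\gamma)\rangle\frac{t^{k-1}}{(k-1)!},\\
F_1'&=\sum_\gamma Q^{i_*\gamma}\Big(\langle\gamma,\rho_{1,0}(\gamma)\rangle\frac{t^{k-1}}{(k-1)!}+\langle\gamma,\rho_{1,1}(\gamma)\rangle\frac{t^k}{k!}F_0'\Big).
\end{aligned}
\end{equation}
A piece counted by $\sigma_{g,m}$ has $g>m$. So in a connected curve of genus at most one, it has $(g,m)=(1,0)$ and is the whole curve. The absolute series of genus zero and one are therefore $F_0$ and $F_1+\sum Q^{i_*\gamma}\sigma_{1,0}(\gamma)t^k/k!$. The divisor equation gives $\rho_{0,0}(\gamma)=N_0(\gamma)\gamma$, which proves the genus zero formula. Three invariants remain to be computed.

\emph{Step 1: $\sigma_{1,0}(\gamma)=N_1(\gamma)$.} A map through $k$ general points of $W$ projects to one of the maps $f:(E,x_1,\dots,x_k)\to S$ of Lemma \ref{lem:points}. The bundle $f^*L(-\sum x_j)$ has degree zero and is nontrivial, so it has no cohomology. Hence exactly one section of $f^*L$ passes through the points, and it has the same multiplicity as $f$.

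There is no solution with an expanded target. Indeed, as there is no contact with $S_-$, the curve $E$ would lie in an inserted copy of $W$ as the graph of a nonzero holomorphic section of $f^*L$. The points could be reached only by fibers attached at the zeros of this section. It would then vanish at every $x_j$, which is impossible.

\emph{Step 2: $\rho_{1,1}(\gamma)=N_1(\gamma)\gamma$.} The $k$ point conditions leave $N_1(\gamma)$ smooth curves $E$, counted with multiplicity. A divisor $D$ at the first marking contributes $D\cdot\gamma$. It remains to integrate \eqref{eq:DR1} over the copy of $E$ traced by the last marking. There the last $\psi$ class has degree $k+1$, and each of the other $k+1$ has degree $1$. The second sum has degree $-k$. The classes $\eta$ and $\lambda_1$ vanish, and $w(\Delta)=0$ at the boundary points. The total is $(k+1)-k=1$.

\emph{Step 3: the class $\rho_{1,0}(\gamma)$.} Let $D\in V$. We integrate \eqref{eq:DR1} over $\Mb_{1,k}(S,\gamma)$, with $D$ at the first marking and $\pt$ at the others. The classes $\ev_j^*L$ contribute zero, and $\eta$ contributes $d(D\cdot\gamma)N_1(\gamma)$. The class $\lambda_1$ is $1/24$ times the pushforward under the nonseparating gluing map, so it contributes $(D\cdot\gamma)\gamma^2N_0(\gamma)/24$. For the $\psi$ classes we use the genus one relation $\psi_j=\lambda_1+\sum_{\Delta:\,j\notin J}\Delta$. After this substitution, $\lambda_1$ has coefficient $(k-2)/2$ and $\Delta$ has coefficient $(k-|J|-w(\Delta)^2)/2$.

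Divisors with $\gamma_0=0$ contribute nothing, because the product of any two insertions is zero. If $\gamma_1=0$, only $J=\varnothing$ contributes, with integral $-k(D\cdot\gamma)N_0(\gamma)/24$ and coefficient $k/2$. If both classes are nonzero, the genus one part must carry $k_1$ of the points. Put
\[
\mu(\gamma_0,\gamma_1)=\binom{k-1}{k_1}(\gamma_0\cdot\gamma_1)N_0(\gamma_0)N_1(\gamma_1).
\]
The divisors with $1\notin J$ have total integral $\mu\,(D\cdot\gamma_0)$ and coefficient $k_0/2$. Those with $1\in J$ have total integral $\mu\,(D\cdot\gamma_1)$ and coefficient $(k_0-2)/2$. So, after projection to $V$,
\[
\rho_{1,0}(\gamma)=\Big(\frac{(k-2)\gamma^2-k^2}{48}N_0(\gamma)-\frac d2N_1(\gamma)\Big)\gamma+\sum_{\gamma_0+\gamma_1=\gamma}\mu(\gamma_0,\gamma_1)\Big(\frac{k_0}2\gamma-\gamma_1\Big).
\]

Substitute these values in \eqref{eq:F01}. Formula \eqref{eq:elliptic} follows, because
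\[
\frac{(k-2)\gamma^2-k^2}{48}+\frac{k-1}{12}=\frac{(k-2)\,p_a(\gamma)}{24}.\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:check}
Let $X=\PP^3$. Then $S$ is a quadric, and $\langle\gamma,\gamma'\rangle=(a-b)(a'-b')/2$ for bidegrees $(a,b)$ and $(a',b')$. The classes $(1,b)$ have $N_0=1$ and $N_1=0$, and multiples $(0,b)$ of a ruling with $b\ge2$ contribute nothing. The next values, which can be obtained from \cite{Va00}, are
\[
\begin{array}{c|cccccc}
&(2,2)&(2,3)&(2,4)&(3,3)&(2,5)&(3,4)\\\hline
N_0&12&96&640&3510&3840&87544\\
N_1&1&20&240&1920&2240&87612
\end{array}
\]
The two sums in \eqref{eq:elliptic} give $24+18=42$ elliptic quintics through $10$ points and $1760+1100=2860$ elliptic sextics through $12$ points. In degrees $4$ and $7$ the totals are $1$ and $225734$. These agree with \cite{Ge97}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
The effective classes with $k=1$ are the lines. Proposition \ref{prop:line} and Lemma \ref{lem:conic} prove \eqref{eq:vertex}, and give all $R_\gamma$ with $k=1$ and all $B_\gamma$ with $k\le2$.

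Since $b_2(S)\ge3$, for every $\gamma$ there is a class $D\ne0$ orthogonal to $K$ and $\gamma$. By the Hodge index theorem, $D^2<0$. The operator $R_\gamma$ has negative weight $1-k$ if $k\ge2$, and $B_\gamma$ has negative weight $2-k$ if $k\ge3$. Applying Lemma \ref{lem:sl2} to Corollary \ref{cor:commute} gives \eqref{eq:RB}. This determines all these operators by induction on $k$. Formulas \eqref{eq:recursion} and \eqref{eq:absolute} then give the invariants of $X$.
\end{proof}

\end{document}
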